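# Balance by Blind Betting: Max Bisection in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Austrin, Benabbas and Georgiou gave a 0.8776-approximation for Max Bisection. Their algorithm rounds a solution to a high level of the Lasserre hierarchy, and they estimate its running time at $n^{10^{100}}$. We show that the hierarchy is unnecessary. The same ratio can be achieved in time $O(m)+\tilde O(n)$ on graphs with $n$ vertices and $m$ edges, by solving a variant of the basic semidefinite program a constant number of times. For Max Bisect-2-Sat we obtain, in the same time, the ratio $\alpha_{LLZ}-\epsilon\approx0.9401$, which is optimal under the Unique Games Conjecture.

Both results come from one algorithm, which applies to every Boolean constraint satisfaction problem with a cardinality constraint of fixed density. Up to an arbitrarily small error, it matches the worst-case guarantee of every possible rounding of uncorrelated SDP solutions.

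## 1 Introduction

An instance of Max Bisection is a graph with nonnegative edge weights. The task is to split the vertices into two equal halves so that the weight between the halves is as large as possible. Dropping the size requirement gives Max Cut.

For Max Cut, both the approximation ratio and the cost of attaining it are understood. The Goemans–Williamson ratio $\alpha_{GW}\approx0.8786$ [GW95] is optimal under the Unique Games Conjecture (UGC) [KKMO07], a proof of which was recently announced [Ope26]. The ratio can be approached in near-linear time [AK16]. The picture is the same for every constraint satisfaction problem (CSP). The basic semidefinite program (SDP) is optimal under the UGC [Rag08], one rounding scheme serves all problems [RS09], and the whole algorithm runs in near-linear time [Ste10].

Max Bisection has behaved differently. Work on the basic SDP and its variants raised the ratio from 0.6514 to 0.7028 [FJ97, Ye01, HZ02, FL06]. Raghavendra and Tan [RT12] reached 0.85 by using the Lasserre hierarchy to find *uncorrelated* SDP solutions. Austrin, Benabbas and Georgiou [ABG16] rounded such solutions more carefully and obtained 0.8776. Brakensiek, Huang, Potechin and Zwick [BHPZ25] recently showed that no rounding of them reaches 0.87853.

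These algorithms are a standard example of the power of the hierarchy, and higher levels have appeared to be necessary for problems with global constraints [GL23, BHPZ25]. Guruswami and Sinop [GS12] reduced the running time of such algorithms to a large constant times a fixed polynomial, by solving only the relevant parts of the hierarchy with the ellipsoid method. This leaves a basic question:

> *Does a cardinality constraint call for a more expensive kind of algorithm than the underlying CSP?*

### 1.1 Our Contributions

We show that it does not, for every guarantee that can be obtained from uncorrelated solutions. Below, $n$ is the number of variables, $m$ is the number of constraints, and $\tilde O$ hides powers of $\log n$. All algorithms are randomized and succeed with probability at least $2/3$.

**Theorem 1.1.** *Max Bisection can be approximated within a factor $0.8776$ in time $O(m)+\tilde O(n)$.*

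Max Bisect-2-Sat is Max 2-Sat with the requirement that exactly half of the variables be true. Let $\alpha_{LLZ}\approx0.9401$ be the threshold of Max 2-Sat under the UGC.

**Theorem 1.2.** *For every fixed $\epsilon>0$, Max Bisect-2-Sat can be approximated within $\alpha_{LLZ}-\epsilon$ in time $O(m)+\tilde O(n)$.*

The ratio in Theorem 1.2 is optimal under the UGC, and the running time is optimal up to logarithmic factors.

Austrin et al. also asked for a single family of algorithms for all bisection CSPs. Our main theorem gives one. Fix a family of predicates and a density. Let $s_\gamma(c)$ be the smallest optimum of an instance that has a $\gamma$-uncorrelated SDP solution of value at least $c-\gamma$ (Definition 2.3). No rounding of such solutions can guarantee more than $s_\gamma(c)$.

**Theorem 1.3.** *For every Boolean CSP with a cardinality constraint of fixed density and every $\gamma\in(0,1)$, there is an algorithm that, given an instance $I$, finds a feasible assignment of value at least*
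$$s_\gamma(\mathsf{Opt}(I))-\gamma$$
*in time $O(m)+2^{\mathrm{poly}(1/\gamma)}\,\tilde O(n)+2^{2^{\mathrm{poly}(1/\gamma)}}$.*

The $O(m)$ term is spent only on sampling constraints. Given an oracle for random constraints, the algorithm is sublinear on dense instances.

We do not improve the number 0.8776, and the constants in our running times are enormous. We also do not prove that Theorem 1.3 is optimal among all polynomial-time algorithms. Section 6 discusses this remaining question.

### 1.2 Techniques and Comparison to Previous Work

An SDP solution can be balanced on average while every natural rounding of it is far from balanced, because many vectors move together. The remedy in [RT12], as in [BRS11], is to condition on the values of some variables. Each conditioning uses up one level of the hierarchy.

We instead maintain a vector $y\in[-1,1]^n$, which is a rough guess for an optimal assignment $x^*$. We ask for a good SDP solution whose second-moment matrix $Y$ *around $y$* has small Frobenius norm. Minimizing the covariance of a solution is not a convex problem, but minimizing $\|Y\|$ for a fixed $y$ is. If the minimum is small, the solution is uncorrelated.

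Suppose the minimum is large. Since $x^*$ was also a candidate, optimality forces $Y$ to correlate with $(x^*-y)(x^*-y)^{\mathsf T}$. A random Gaussian projection of the SDP vectors is therefore correlated with $x^*-y$, with constant probability. We cannot check whether this has happened, so we bet that it has and move $y$ in that direction. Each winning bet brings $y$ closer to $x^*$ by a constant amount. A constant number of wins in a row must produce an uncorrelated solution, and that outcome we can check.

Guessing a few linear statistics of the optimum is familiar from dense and low-threshold-rank instances [AKK99, FK99]. The closest work we know is that of Anderson, Hopkins, Rajaraman and Steurer [AHRS25]. They combine enumeration of the top eigenspace of a graph with an SDP to get fast algorithms when the threshold rank is bounded. Our graphs are arbitrary, and the directions come from the SDP solutions themselves. The potential function is the usual one from weak regularity and boosting [FK99, TTV09].

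The other two ingredients are adaptations of known methods. We solve the convex programs by matrix multiplicative weights, following [AK16, Ste10]. We round by dimension reduction and variable folding, following [RS09]. The numerical constants in Theorems 1.1 and 1.2 come from the analyses in [ABG16] and [LLZ02, BHZ24], which are computer-assisted.

### 1.3 Organization

Section 2 sets up notation. Section 3 presents the algorithm, proves Theorem 1.3, and shows that the number of bets is essentially optimal. Sections 4 and 5 treat Max Bisection and Max Bisect-2-Sat. Section 6 lists open problems. The convex solver is analyzed in Appendix A.

## 2 Preliminaries

We charge unit time for an arithmetic operation and for a uniform or Gaussian sample. The symbol $\mathbb E_i$ denotes the average over $i\in[n]$. For vectors $z\in\mathbb R^n$ indexed by the variables, and for $n\times n$ matrices, we use the normalized quantities
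$$\|z\|^2=\mathbb E_i\,z_i^2,\qquad \langle A,B\rangle=\mathbb E_{i,j}\,A_{ij}B_{ij},\qquad \|A\|^2=\langle A,A\rangle .$$
SDP vectors are written in boldface and carry the usual Euclidean inner product.

### 2.1 Cardinality Constraints and the Semidefinite Relaxation

Fix an integer $k\ge2$, a rational $b\in(-1,1)$, and a finite family of functions $P:\{-1,1\}^r\to[0,1]$ with $1\le r\le k$. Negated literals are handled by including the corresponding functions in the family. Hidden constants may depend on these choices.

An *instance* has variables $x_1,\dots,x_n$ and a list of constraints. A constraint $C$ applies a function $P_C$ from the family to distinct variables, and has a weight $\omega_C\ge0$. We also write $C$ for its set of variables. The weights sum to at most 1, and to exactly 1 in the input to the algorithm. Put $\mathsf{Val}(x)=\sum_C\omega_CP_C(x)$.

An assignment is *feasible* if $\mathbb E_i\,x_i=b$, so bisection problems have $b=0$. We consider only those $n$ for which feasible assignments exist. The best feasible value is $\mathsf{Opt}(I)$.

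For a distribution $\lambda$ on $\{-1,1\}^C$, let $P_C(\lambda)$ be the expected payoff. Let $M(\lambda)$ be the matrix $(\mathbb E_\lambda[x_ix_j])_{i,j\in C\cup\{0\}}$, with the convention $x_0=1$.

**Definition 2.1 (SDP solution).** An SDP solution consists of unit vectors $\mathbf v_0,\dots,\mathbf v_n$ and distributions $\lambda_C$ such that $\langle\mathbf v_i,\mathbf v_j\rangle=M(\lambda_C)_{ij}$ for every $C$ and all $i,j\in C\cup\{0\}$. Its value is $\sum_C\omega_CP_C(\lambda_C)$. We write
$$\mu_i=\langle\mathbf v_0,\mathbf v_i\rangle,\qquad \rho_{ij}=\langle\mathbf v_i,\mathbf v_j\rangle,\qquad \mathbf w_i=\mathbf v_i-\mu_i\mathbf v_0 .$$

**Definition 2.2 (Uncorrelated solution).** An SDP solution is *$\gamma$-uncorrelated* if
$$n\ge1/\gamma,\qquad |\mathbb E_i\,\mu_i-b|\le\gamma,\qquad \mathbb E_{i,j}\langle\mathbf w_i,\mathbf w_j\rangle^2\le\gamma .$$

The definition in [ABG16] normalizes the vectors $\mathbf w_i$. The difference disappears after smoothing (Lemma 4.1).

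**Definition 2.3.** Let $s_\gamma(c)$ be the infimum of $\mathsf{Opt}(J)$ over all instances $J$ that have a $\gamma$-uncorrelated solution of value at least $c-\gamma$.

Note that $s_\gamma(\mathsf{Opt}(I))\le\mathsf{Opt}(I)$. To see this, take many disjoint copies of $I$ and scale the weights so that the optimum equals $\mathsf{Opt}(I)$. An optimal assignment is then a $\gamma$-uncorrelated solution.

### 2.2 Two Repairs

The first lemma repairs an assignment that is nearly feasible.

**Lemma 2.4.** *Given $x\in\{-1,1\}^n$, let $\Delta=|\mathbb E_i\,x_i-b|$. Flip $n\Delta/2$ variables, chosen uniformly among those that have the value in excess. The result is feasible, and its expected value is at least $\mathsf{Val}(x)-k\Delta/(1-|b|)$.*

*Proof.* At least $n(1-|b|)/2$ variables have the value in excess, so each variable is flipped with probability at most $\Delta/(1-|b|)$. Each constraint contains at most $k$ variables. ∎

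The second repairs vectors that are nearly an SDP solution, as in [RS09]. The *$\theta$-smoothing* of unit vectors $\mathbf a_0,\dots,\mathbf a_n$ is
$$\mathbf v_0=\mathbf a_0,\qquad \mathbf v_i=(1-\theta)\mathbf a_i+\sqrt{1-(1-\theta)^2}\;\mathbf e_i ,$$
where the $\mathbf e_i$ are new orthonormal directions.

**Lemma 2.5.** *Suppose that $|\langle\mathbf a_i,\mathbf a_j\rangle-M(\lambda)_{ij}|\le\kappa$ for all $i,j\in C\cup\{0\}$, and that $k^2\kappa\le\theta^k\le1$. Then some distribution $\lambda'$ has moments equal to the inner products of the $\theta$-smoothed vectors, and*
$$P_C(\lambda')\ge P_C(\lambda)-k\theta-k^2\kappa .$$

*Proof.* Sample from $\lambda$ and replace each bit by a uniform bit with probability $\theta$. This multiplies first moments by $1-\theta$ and mixed second moments by $(1-\theta)^2$, exactly as smoothing does to the inner products. It lowers the payoff by at most $k\theta$.

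The new density with respect to the uniform distribution is at least $\theta^k$ everywhere. Correct its at most $k^2$ Fourier coefficients of degree one and two, each by at most $\kappa$. The density stays nonnegative, and the payoff changes by at most $k^2\kappa$. ∎

## 3 A Generic Algorithm

Throughout this section, $\beta=(\gamma/K)^{4k}$ for a sufficiently large constant $K$.

### 3.1 The Convex Program

Fix an instance of total weight 1. Let $d_i=\sum_{C\ni i}\omega_C/|C|$, and define a probability distribution on $\{0,\dots,n\}$ by
$$\pi_0=\tfrac13,\qquad \pi_i=\tfrac13\left(\tfrac1n+d_i\right).$$
We optimize over
$$\mathcal D=\Big\{X\succeq0:\ \textstyle\sum_{i=0}^n\pi_iX_{ii}=1\Big\}.$$
Each $X\in\mathcal D$ is represented as the Gram matrix of vectors $\mathbf u_0,\dots,\mathbf u_n$. Note that $X_{00}+\mathbb E_iX_{ii}\le3$.

The constraints of the SDP are replaced by penalties. Let $X_C$ be the principal submatrix on $C\cup\{0\}$, and let $|\cdot|_1$ be the sum of the absolute values of the entries. For a target value $c\in[0,1]$, put
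$$\mathrm{val}(X)=\sum_C\omega_C\max_\lambda\Big(P_C(\lambda)-\beta^{-1}|X_C-M(\lambda)|_1\Big),\tag{1}$$
$$\mathrm{pen}_c(X)=\max\{0,\,c-\mathrm{val}(X)\}+|X_{00}-1|+\mathbb E_i|X_{ii}-1|+|\mathbb E_iX_{0i}-b| .$$
The function $\mathrm{val}$ is concave, being a sum of partial maxima of jointly concave functions. Hence $\mathrm{pen}_c$ is convex.

For a guess $y\in[-1,1]^n$, define the $n\times n$ matrix $Y=Y(X)$ by
$$Y_{ij}=\langle\mathbf u_i-y_i\mathbf u_0,\ \mathbf u_j-y_j\mathbf u_0\rangle .$$
It is positive semidefinite and linear in $X$, and it satisfies
$$\|Y\|\le\mathbb E_iY_{ii}\le2(\mathbb E_iX_{ii}+X_{00})\le6.\tag{2}$$
Our objective is the convex function
$$\Psi_{c,y}(X)=\mathrm{pen}_c(X)+\|Y\|^2 .$$

The following lemma takes the place of the Lasserre hierarchy.

**Lemma 3.1.** *There is an algorithm that runs in time $2^{O(1/\beta)}\tilde O(m+n)$ and, with probability at least $0.95$, finds $c\ge\mathsf{Opt}-\beta$, $y\in[-1,1]^n$ and $X\in\mathcal D$ with $\Psi_{c,y}(X)\le\beta$. The vectors representing $X$ have dimension $\mathrm{poly}(\beta^{-1}\log n)$.*

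Let $\mathcal N$ be a $\beta$-net of the unit sphere in dimension $d=\lceil1/\beta\rceil$, of size $2^{\mathrm{poly}(1/\beta)}$.

> **Algorithm 1** (Generic algorithm)
>
> **Input:** an instance $I$. **Output:** a feasible assignment.
>
> 1. Sample $\lceil(n+2)/\beta^2\rceil$ constraints according to their weights, and give them equal weights. Call the resulting instance $I'$. If $n<\beta^{-2}$, solve $I'$ by exhaustive search and stop.
> 2. Apply Lemma 3.1 to $I'$, obtaining $c$, $y$ and vectors $\mathbf u_0,\dots,\mathbf u_n$.
> 3. Map the vectors to $\mathbb R^d$ by a matrix with independent $N(0,1/d)$ entries. Normalize the image of $\mathbf u_i$, and let $\mathbf a_i$ be the nearest point of $\mathcal N$ (any point if the image is zero). We call $\mathbf a_i$ the *type* of $i$.
> 4. For $p\in[-1,1]^{\mathcal N}$, let $F(p)$ be the expected value on $I'$ when the $x_i$ are independent with means $p(\mathbf a_i)$. Maximize $F$ over all $p$ whose entries are multiples of $1/d$ and that satisfy $|\mathbb E_i\,p(\mathbf a_i)-b|\le\beta$.
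> 5. Sample $x$ according to $p$ and repair it by Lemma 2.4. Do this $\lceil6/\beta\rceil$ times, and return the best result for $I'$.

### 3.2 Overview of Analysis

Besides Lemma 3.1 we need two lemmata, both proved in Section 3.4. The first says that the types retain the properties of $X$. Let $\lambda_C$ be the maximizers in (1) for the instance $I'$.

**Lemma 3.2.** *Suppose that $\Psi_{c,y}(X)\le\beta$. With probability at least $0.95$ over Step 3, the following hold for some $\kappa=O(\beta^{1/4})$.*

1. *Outside a set of constraints of weight at most $\kappa$, we have $|\langle\mathbf a_i,\mathbf a_j\rangle-M(\lambda_C)_{ij}|\le\kappa$ for all $i,j\in C\cup\{0\}$.*
2. $|\mathbb E_i\langle\mathbf a_0,\mathbf a_i\rangle-b|\le\kappa$.
3. $\mathbb E_{i,j}\big(\langle\mathbf a_i,\mathbf a_j\rangle-\langle\mathbf a_0,\mathbf a_i\rangle\langle\mathbf a_0,\mathbf a_j\rangle\big)^2\le\kappa$.

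The second says that the types are all we need in order to round.

**Lemma 3.3.** *Suppose that $\Psi_{c,y}(X)\le\beta$, that $c\ge\mathsf{Opt}(I)-2\beta$, and that the conclusions of Lemma 3.2 hold. Then*
$$\max\{F(p):\ p\in[-1,1]^{\mathcal N},\ \mathbb E_i\,p(\mathbf a_i)=b\}\ \ge\ s_\gamma(\mathsf{Opt}(I)).$$

*Proof of Theorem 1.3.* Write $s=s_\gamma(\mathsf{Opt}(I))$. By Hoeffding's inequality and a union bound, with probability at least $0.95$ every assignment has values on $I$ and $I'$ that differ by at most $\beta$. Assume this. If Step 1 stops, its output has value at least $\mathsf{Opt}(I)-2\beta\ge s-\gamma$.

Otherwise, Lemmata 3.1 and 3.2 give the hypotheses of Lemma 3.3, except with probability $0.1$. Moving each entry of $p$ by at most $\beta$ changes $F$ by at most $k\beta$. Hence Step 4 finds $p$ with $F(p)\ge s-k\beta$.

A sample in Step 5 has expected imbalance at most $\beta+n^{-1/2}\le2\beta$. By Lemma 2.4, the repaired sample has expected value $s-O(\beta)$. A random variable in $[0,1]$ is at least its mean minus $\beta$ with probability at least $\beta/2$. So with probability at least $0.95$, the best sample has value $s-O(\beta)$ on $I'$, and hence at least $s-\gamma$ on $I$. The total failure probability is at most $0.2$.

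Step 1 takes time $O(m+n/\beta^2)$, apart from the exhaustive search. Steps 2, 3 and 5 take time $2^{\mathrm{poly}(1/\beta)}\tilde O(n)$. The function $F$ is a polynomial of degree at most $k$ in $|\mathcal N|$ variables, and its coefficients are found in one pass over $I'$. The search in Step 4 then takes time $2^{2^{\mathrm{poly}(1/\beta)}}$. ∎

### 3.3 Finding the Uncorrelated Solution

We use the following solver, which is analyzed in Appendix A.

**Lemma 3.4.** *Given $c$, $y$ and $\delta\in(0,1)$, one can compute $X\in\mathcal D$ in time $(m+n)\,\mathrm{poly}(\beta^{-1}\delta^{-1}\log n)$ such that, with probability at least $1/2$,*
$$\Psi_{c,y}(X)\le\min_{\mathcal D}\Psi_{c,y}+\delta .$$
*The vectors representing $X$ have dimension $\mathrm{poly}(\beta^{-1}\delta^{-1}\log n)$.*

Put $\delta=\beta^2/832$, $\eta=\sqrt\beta/240$ and $T=\lceil960/\beta\rceil+1$.

> **Algorithm 2** (Blind betting)
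>
> **Input:** an instance and a target value $c$.
>
> 1. Set $y\leftarrow0$.
> 2. Repeat $T$ times:
>    - Compute $X$, with vectors $\mathbf u_0,\dots,\mathbf u_n$, by Lemma 3.4.
>    - If $\Psi_{c,y}(X)\le\beta$, return $(y,X)$.
>    - Draw a standard Gaussian vector $\mathbf g$, and let $h_i=\langle\mathbf g,\mathbf u_i-y_i\mathbf u_0\rangle$.
>    - Replace each $y_i$ by the point of $[-1,1]$ nearest to $y_i+\eta h_i$.
> 3. Report failure.

Fix a feasible assignment $x^*$ of value at least $c$. The next lemma shows that a solution which fails the test carries information about $x^*$.

**Lemma 3.5.** *Let $z=x^*-y$. If $\beta<\Psi_{c,y}(X)\le\min_{\mathcal D}\Psi_{c,y}+\delta$, then*
$$\mathbb E_{i,j}\,z_iY_{ij}z_j>\beta/4 .$$

*Proof.* Let $X^*=(1,x^*)(1,x^*)^{\mathsf T}$. Then $X^*\in\mathcal D$ and $\mathrm{pen}_c(X^*)=0$. Its matrix $Y^*=Y(X^*)$ equals $zz^{\mathsf T}$, so $\|Y^*\|\le4$.

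Compare $X$ with $(1-\theta)X+\theta X^*$, where $\theta=\beta/208$. By convexity of the penalty,
$$\mathrm{pen}_c(X)+\|Y\|^2-\delta\ \le\ (1-\theta)\,\mathrm{pen}_c(X)+\|Y+\theta(Y^*-Y)\|^2 .$$
Expanding the square and dividing by $\theta$ gives
$$\mathrm{pen}_c(X)+2\|Y\|^2\ \le\ 2\langle Y,Y^*\rangle+\delta/\theta+\theta\|Y^*-Y\|^2 .$$
Since $\langle Y,Y^*\rangle\ge0$, inequality (2) gives $\|Y^*-Y\|^2\le16+36=52$. Each of the last two terms is therefore at most $\beta/4$. The left side exceeds $\beta$, so $\langle Y,Y^*\rangle>\beta/4$. ∎

*Proof of Lemma 3.1.* Suppose that $c\le\mathsf{Opt}$, and consider a round in which the solver succeeds but the algorithm does not return.

The quantity $\mathbb E_i\,z_ih_i$ is a centered Gaussian with variance $\mathbb E_{i,j}\,z_iY_{ij}z_j$, which exceeds $\beta/4$ by Lemma 3.5. It is therefore at least $\sqrt\beta/4$ with probability at least $\Pr[N(0,1)\ge1/2]>0.3$.

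By (2), the expectation of $\|h\|^2$ is $\mathbb E_iY_{ii}\le6$. So $\|h\|^2\le60$ with probability at least $0.9$.

With probability at least $1/5$ both events occur, and then
$$\|z-\eta h\|^2\le\|z\|^2-\frac{\eta\sqrt\beta}{2}+60\eta^2=\|z\|^2-\frac{\beta}{960}.$$
Moving a coordinate into $[-1,1]$ only brings it closer to $x^*_i$.

Thus, whatever happened earlier, each round has probability at least $1/10$ of either returning or decreasing $\|x^*-y\|^2$ by $\beta/960$. This quantity starts at 1, so $T$ such decreases are impossible. Hence Algorithm 2 returns with probability at least $10^{-T}$.

Run it $3\cdot10^T$ times for each multiple $c$ of $\beta$ in $[0,1]$, and keep a successful run with the largest $c$. With probability at least $1-e^{-3}>0.95$, this $c$ is at least $\mathsf{Opt}-\beta$.

It remains to note that $\Psi_{c,y}(X)$ can be evaluated in near-linear time. Each term of (1) is a linear program of constant size. If $U$ is the matrix with rows $\mathbf u_i-y_i\mathbf u_0$, then $\|Y\|^2=n^{-2}\,\mathrm{tr}\big((U^{\mathsf T}U)^2\big)$, and $U^{\mathsf T}U$ is a small matrix. ∎

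### 3.4 Analysis of the Rounding

Since $\Psi_{c,y}(X)\le\beta$, we have $\mathrm{val}(X)\ge c-\beta\ge-\beta$. Payoffs are at most 1, so
$$\sum_C\omega_CP_C(\lambda_C)\ge c-\beta,\qquad \sum_C\omega_C|X_C-M(\lambda_C)|_1\le2\beta.\tag{3}$$

*Proof of Lemma 3.2.* Call an index $i$ *regular* if $|X_{ii}-1|\le\sqrt\beta$. The index 0 is regular, and so are all but a $\sqrt\beta$ fraction of the variables. By (3), all but weight $2\sqrt\beta$ of the constraints satisfy $|X_C-M(\lambda_C)|_1\le\sqrt\beta$. The variables of these constraints are regular.

Call a pair $(i,j)$ *faithful* if both indices are regular and the projection changes each of $X_{ii},X_{jj},X_{ij}$ by at most $\beta^{1/4}$. For such a pair,
$$|\langle\mathbf a_i,\mathbf a_j\rangle-X_{ij}|=O(\beta^{1/4}).$$
For regular indices, a projected inner product has mean $X_{ij}$ and variance at most $2X_{ii}X_{jj}/d\le8\beta$. By Chebyshev's inequality, a regular pair is unfaithful with probability $O(\sqrt\beta)$.

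By Markov's inequality, with probability at least $0.95$ all three of the following are $O(\sqrt\beta)$:

- the weight of constraints $C$ with an unfaithful pair in $C\cup\{0\}$;
- the fraction of unfaithful pairs $(0,i)$;
- the fraction of unfaithful pairs $(i,j)\in[n]^2$.

Item 1 follows at once.

For item 2, recall that $|\mathbb E_iX_{0i}-b|\le\beta$. The unfaithful pairs contribute $O(\sqrt\beta)$ to $\mathbb E_i\langle\mathbf a_0,\mathbf a_i\rangle$. They contribute $O(\beta^{1/4})$ to $\mathbb E_iX_{0i}$, by Cauchy–Schwarz and the bound $\mathbb E_iX_{0i}^2\le X_{00}\,\mathbb E_iX_{ii}\le9$.

For item 3, let $Y'$ be the Gram matrix of the vectors $\mathbf a_i-y_i\mathbf a_0$. Its entries are at most 4 in absolute value. Moreover, $|Y'_{ij}-Y_{ij}|=O(\beta^{1/4})$ whenever $(0,i)$, $(0,j)$ and $(i,j)$ are faithful. Since $\|Y\|^2\le\beta$, we get $\|Y'\|^2=O(\sqrt\beta)$.

Let $W$ be the Gram matrix of the components of the $\mathbf a_i$ orthogonal to $\mathbf a_0$. Then $Y'=W+ff^{\mathsf T}$, where $f_i=\langle\mathbf a_0,\mathbf a_i\rangle-y_i$. Both summands are positive semidefinite, so $\|W\|\le\|Y'\|$. This proves item 3. ∎

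*Proof of Lemma 3.3.* We construct an instance $J$, used only in the analysis, in which variables of the same type are interchangeable.

Replace each variable by $N$ copies of the same type, where $N$ is large. Discard the exceptional constraints in item 1 of Lemma 3.2. Spread the weight of each remaining constraint uniformly over all tuples of distinct variables of $J$ that have the same sequence of types.

Give each variable of $J$ its type as a vector, and apply $\theta$-smoothing with $\theta=(k^2\kappa)^{1/k}$. By Lemma 2.5 and (3), this gives an SDP solution for $J$ of value at least
$$c-\beta-\kappa-k\theta-k^2\kappa .$$
By items 2 and 3 of Lemma 3.2, it satisfies
$$|\mathbb E_i\,\mu_i-b|\le\kappa+\theta,\qquad \mathbb E_{i,j}\langle\mathbf w_i,\mathbf w_j\rangle^2\le\kappa+\frac1{nN}.$$
We have $\theta=O(\beta^{1/4k})=O(\gamma/K)$. For large $K$ and $N$, the solution is therefore $\gamma$-uncorrelated and has value at least $\mathsf{Opt}(I)-\gamma$. By definition, $\mathsf{Opt}(J)\ge s_\gamma(\mathsf{Opt}(I))$.

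Take an optimal assignment for $J$. Let $p(\mathbf a)$ be its mean over the variables of type $\mathbf a$, and put $p(\mathbf a)=0$ for unused types. Feasibility gives $\mathbb E_i\,p(\mathbf a_i)=b$.

A random tuple of distinct variables with given types is within total variation distance $k^2/N$ of a tuple of independent variables with those types. The discarded constraints have nonnegative payoffs. Hence $F(p)\ge\mathsf{Opt}(J)-k^2/N$. Letting $N\to\infty$ proves the lemma. ∎

### 3.5 Limitations

The plain SDP cannot replace Algorithm 2. Consider three disjoint stars with $n/3$ vertices each. Choose three coplanar unit vectors at mutual angles of $120^\circ$, all orthogonal to $\mathbf v_0$. Assign one of them to the leaves of each star, and its negation to the center. This is an SDP solution of value 1 for Max Bisection, with $\sum_i\mathbf v_i=0$.

Now suppose that a bisection puts $n/6+t_j$ vertices of the $j$-th star on one side. It cuts at most $n/6+|t_j|$ edges of that star. Since $\sum_jt_j=0$ and $|t_j|\le n/6$, we have $\sum_j|t_j|\le n/3$. So the optimum is at most $5/6+o(1)$.

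The factor $2^{O(1/\beta)}$ in Lemma 3.1 cannot be improved either. The randomized Gap Exponential Time Hypothesis (Gap-ETH) [Din16, MR17] asserts the following for some constants $D,\tau_0>0$. Given a 3-CNF formula in which each of the $n$ variables occurs between 1 and $D$ times, it takes time $2^{\Omega(n)}$ to distinguish optimum 1 from optimum at most $1-\tau_0$.

**Proposition 3.6.** *Under Gap-ETH, the running time in Lemma 3.1 cannot be replaced by $2^{o(1/\beta)}\mathrm{poly}(m+n)$ for 3-Sat with $b=0$.*

*Proof.* Add a disjoint copy of the formula with all literals negated, and let $n$ be the new number of variables. If the formula is satisfiable, the new instance has a satisfying bisection.

In that case, apply the supposed algorithm with $\beta=\tau/n$ for a small constant $\tau$. It returns $c\ge1-\beta$, and
$$\mathbb E_iY_{ii}\le(n\|Y\|^2)^{1/2}\le\sqrt\tau .$$
For $i\in C$, a sample $x$ from $\lambda_C$ satisfies
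$$\Pr[x_i\ne\mathrm{sign}(y_i)]\le\mathbb E(x_i-y_i)^2\le Y_{ii}+|X_C-M(\lambda_C)|_1 .$$
Each variable lies in clauses of total weight at most $3D/n$. By (3), the assignment $\mathrm{sign}(y)$ has value at least $1-3D\sqrt\tau-O(\beta)$, which exceeds $1-\tau_0$ for small $\tau$ and large $n$. No assignment has such a value when the formula has optimum at most $1-\tau_0$. The two cases are thus distinguished in time $2^{o(n)}$. ∎

## 4 Max Bisection

By Theorem 1.3, it remains only to bound $s_\gamma$ from below. Known rounding schemes serve as existence proofs here, and the algorithm never runs them.

Let $b=0$, and let $\overline{\mathbf w}_i$ be the unit vector in the direction of $\mathbf w_i$. *Threshold rounding with biases $r_i\in[-1,1]$* draws a standard Gaussian vector $\mathbf g$ and sets $x_i=-1$ exactly when
$$\langle\mathbf g,\overline{\mathbf w}_i\rangle<\Phi^{-1}\big((1-r_i)/2\big),$$
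where $\Phi$ is the Gaussian distribution function. Then $\mathbb E\,x_i=r_i$. By Lemma 2.7 and the proof of Lemma 3.6 in [ABG16],
$$\mathrm{Cov}(x_i,x_j)\le8\,|\langle\overline{\mathbf w}_i,\overline{\mathbf w}_j\rangle| .\tag{4}$$

**Lemma 4.1.** *Apply $\theta$-smoothing to a $\gamma$-uncorrelated solution. Then apply threshold rounding with biases satisfying $|\mathbb E_i\,r_i|\le\gamma$. Repairing the result by Lemma 2.4 loses at most $O(\gamma^{1/4}\theta^{-1/2})$ in expected value.*

*Proof.* After smoothing, each $\mathbf w_i$ has squared length at least $\theta$. For $i\ne j$, the quantity $|\langle\mathbf w_i,\mathbf w_j\rangle|$ has not increased. By (4) and Cauchy–Schwarz, the variance of $\mathbb E_i\,x_i$ is at most $1/n+8\sqrt\gamma/\theta$. Since $1/n\le\gamma$, the expected imbalance is $O(\gamma^{1/4}\theta^{-1/2})$. ∎

We use the following computer-assisted result.

**Theorem 4.2** ([ABG16, Algorithm 2, Lemma 5.1 and Theorem 7.3]). *Given an SDP solution for Max Bisection, there are biases with $\sum_ir_i=0.8056\sum_i\mu_i$ that have the following property. Every edge $ij$ with $|\mu_i|,|\mu_j|,|\rho_{ij}|\le1-10^{-5}$ is cut by threshold rounding with probability at least $0.87762\cdot(1-\rho_{ij})/2$.*

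Austrin et al. apply this with $\sum_i\mu_i=0$. They use that assumption only to conclude that the biases sum to zero. Their selection procedure starts from $r_i=0.8056\,\mu_i$ and preserves the sum.

*Proof of Theorem 1.1.* Let $J$ have a $\gamma$-uncorrelated solution of value at least $c-\gamma$. Apply $\theta$-smoothing with $\theta=10^{-5}$. By Lemma 2.5 with $\kappa=0$, the result is again an SDP solution. Every edge now meets the condition of Theorem 4.2.

For $\rho\in[-1,1]$ we have $1-(1-\theta)^2\rho\ge(1-\theta)(1-\rho)$, so smoothing retains a $1-\theta$ fraction of the value. Theorem 4.2 and Lemma 4.1 give
$$s_\gamma(c)\ge0.87762\,(1-10^{-5})\,c-O(\gamma^{1/4})\ge0.87761\,c-O(\gamma^{1/4}).$$
A random bisection shows that $\mathsf{Opt}(I)\ge1/2$. Theorem 1.3 with a sufficiently small constant $\gamma$ therefore gives the ratio $0.8776$. ∎

## 5 Max Bisect-2-Sat

As observed in [ABG16], the optimal rounding for Max 2-Sat has linear biases.

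**Theorem 5.1** ([LLZ02, Aus07, BHZ24]). *There is a constant $\zeta\in(0,1)$ such that threshold rounding with $r_i=\zeta\mu_i$ satisfies each clause $C$ with probability at least $\alpha_{LLZ}\cdot P_C(\lambda_C)$. Under the UGC, Max 2-Sat is NP-hard to approximate within any larger constant factor.*

*Proof of Theorem 1.2.* Take a $\gamma$-uncorrelated solution of value at least $c-\gamma$, and apply $\theta$-smoothing with $\theta=\gamma^{1/4}$. By Lemma 2.5 this costs at most $2\theta$. Theorem 5.1 and Lemma 4.1 give
$$s_\gamma(c)\ge\alpha_{LLZ}\,c-O(\gamma^{1/8}).$$
Again $\mathsf{Opt}(I)\ge1/2$, so the result follows from Theorem 1.3. ∎

The ratio is optimal under the UGC by the reduction in [ABG16, Section 6], which adds a disjoint copy of the formula with all literals negated.

## 6 Conclusion and Future Work

For Boolean CSPs with a cardinality constraint, every guarantee obtainable from uncorrelated SDP solutions can be attained in near-linear time, by one algorithm and without a hierarchy. Any future improvement in the rounding of these solutions will automatically improve the guarantee of Algorithm 1.

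The main open question is whether the curve $\lim_{\gamma\to0}s_\gamma$ is the true threshold of approximability. Raghavendra and Tan [RT12] turn gap instances of this kind into dictatorship tests. Ghoshal and Lee [GL23] derive hardness from the Small-Set Expansion Hypothesis, but with a loss in the ratio. For Max Bisection, the ratio defined by this curve lies between $0.8776$ and $0.87853$, where the upper bound is from [BHPZ25].

A second question concerns the constants. Proposition 3.6 shows that uncorrelated solutions cost time exponential in the accuracy. It does not rule out reaching the ratio $\alpha_{LLZ}-\epsilon$ for Max Bisect-2-Sat in time $\mathrm{poly}(n,1/\epsilon)$ by other means.

## A Solving the Convex Program

In this appendix, $A\bullet B=\mathrm{tr}(AB)$, and $\|\cdot\|_{\mathrm{op}}$ is the operator norm. We use two standard facts.

**Fact A.1** (Matrix multiplicative weights; see [AK16]). *Let $G_1,\dots,G_T$ be symmetric $N\times N$ matrices with $\|G_t\|_{\mathrm{op}}\le L$, and let $0<\eta\le1/L$. Let $Z_t$ be $\exp(-\eta\sum_{s<t}G_s)$, normalized to have trace 1. Then every $Z\succeq0$ of trace 1 satisfies*
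$$\frac1T\sum_tG_t\bullet(Z_t-Z)\le\eta L^2+\frac{\ln N}{\eta T}.$$

**Fact A.2** (Johnson–Lindenstrauss). *Project $N$ fixed vectors to dimension $O(\xi^{-2}\log(N/p))$ by a suitably scaled Gaussian matrix. With probability at least $1-p$, each inner product changes by at most $\xi$ times the product of the two lengths.*

*Proof of Lemma 3.4.* Let $N=n+1$ and $\Pi=\mathrm{diag}(\pi)$. The map $X\mapsto\Pi^{1/2}X\Pi^{1/2}$ identifies $\mathcal D$ with the positive semidefinite matrices of trace 1.

**Subgradients.** Let $X\in\mathcal D$ be given by vectors of dimension $r$. We claim that $\Psi_{c,y}$ has a symmetric subgradient $H$ at $X$ such that, for every nonnegative $a\in\mathbb R^N$,
$$\sum_{i,j}|H_{ij}|a_ia_j\le L\cdot S,\qquad\text{where } S=\sum_i\pi_ia_i^2,\quad L=\frac{3k(k+1)}{\beta}+77.\tag{5}$$
We bound the terms of $\Psi_{c,y}$ in turn.

- Each maximum in (1) is a linear program of constant size. Its dual gives a supergradient with entries at most $1/\beta$ in absolute value. These terms contribute at most
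$$\beta^{-1}\sum_C\omega_C\Big(a_0+\sum_{i\in C}a_i\Big)^2\le\frac{k+1}{\beta}\Big(a_0^2+k\sum_id_ia_i^2\Big)\le\frac{3k(k+1)}{\beta}\,S .$$
- The other three penalties contribute at most $a_0^2+\mathbb E_i\,a_i^2+a_0\,\mathbb E_i\,a_i\le5S$.
- By (2), the gradient of $\|Y\|^2$ contributes at most
$$2\,\mathbb E_{i,j}|Y_{ij}|(a_i+a_0)(a_j+a_0)\le2\|Y\|\cdot\mathbb E_i(a_i+a_0)^2\le72S .$$

This proves (5). In particular, $G=\Pi^{-1/2}H\Pi^{-1/2}$ has operator norm at most $L$, and so does the matrix of absolute values of its entries.

The matrix $H$ is the sum of a matrix with $O(m+n)$ nonzero entries and a matrix of rank at most $r$ in factored form. We can compute this representation, and multiply $G$ by a vector, in time $(m+n)\,\mathrm{poly}(r)$.

**Iteration.** For this proof only, put
$$\eta=\frac{\delta}{4L^2},\qquad T=\left\lceil\frac{16L^2\ln N}{\delta^2}\right\rceil,\qquad \xi=\frac{\delta}{16L}.$$
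In round $t$, let $A=\exp(-\frac\eta2\sum_{s<t}G_s)$, so that $Z_t=A^2/\mathrm{tr}A^2$. The exponent has norm $O(\delta^{-1}L\log N)$. A Taylor polynomial of degree $O(\delta^{-1}L\log N)$ therefore gives a matrix $A'$ with the same eigenvectors as $A$, and with eigenvalues correct up to factors $1\pm\xi$. The matrix $Z'_t=A'^2/\mathrm{tr}A'^2$ is within $5\xi$ of $Z_t$ in trace norm.

Project the rows of $A'$ as in Fact A.2, with $p=1/(2T)$. This requires only $O(\xi^{-2}\log(NT))$ products of $A'$ with a vector. Let $\tilde Z_t$ be the Gram matrix of the projected rows, normalized to have trace 1. Let $X_t\in\mathcal D$ be the corresponding matrix, and let $G_t$ be the rescaled subgradient at $X_t$.

**Error.** With probability at least $1/2$, all $T$ projections succeed. In that case, for all $t,i,j$,
$$|(\tilde Z_t-Z'_t)_{ij}|\le3\xi\sqrt{(Z'_t)_{ii}(Z'_t)_{jj}}\,.$$
By (5), it follows that $|G_t\bullet(\tilde Z_t-Z_t)|\le8\xi L=\delta/2$. This bound is valid even though $G_t$ depends on the projection.

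Let $X^\circ$ minimize $\Psi_{c,y}$, and let $Z^\circ=\Pi^{1/2}X^\circ\Pi^{1/2}$. Convexity and Fact A.1 give
$$\Psi_{c,y}\Big(\frac1T\sum_tX_t\Big)-\Psi_{c,y}(X^\circ)\le\frac1T\sum_tG_t\bullet(\tilde Z_t-Z^\circ)\le\frac\delta2+\frac\delta4+\frac\delta4=\delta .$$

We output $\frac1T\sum_tX_t$, represented by concatenating the vectors of the $X_t$ and scaling them by $T^{-1/2}$. The number of rounds, the degree of the polynomials and the dimension of the projections are all $\mathrm{poly}(\beta^{-1}\delta^{-1}\log n)$. This gives the stated running time and dimension. ∎
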